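\documentclass[10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\D}{\Diamond}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Li}{\mathbf{L}}
\newcommand{\lto}{\multimap}
\newcommand{\true}{\mathsf{tt}}
\newcommand{\false}{\mathsf{ff}}
\newcommand{\nil}{\mathbf{nil}}
\newcommand{\cons}{\mathbf{cons}}
\newcommand{\tens}{{\otimes}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\bk}{{\bullet}}
\newcommand{\wh}{{\circ}}

\begin{document}

\title{Non-size-increasing polynomial time\\ from subject reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aehlig and Schwichtenberg bounded the length of all reduction sequences in
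Hofmann's affine $\lambda$-calculus with iteration by an explicit polynomial.
We obtain their theorem, with the same bound, from subject reduction for
contexts that contain coins as well as variables, together with a truth table.
The bound remains valid if an iteration may unfold before its list has been
computed.
\end{abstract}

\section{Introduction}

Many characterizations of polynomial time, such as that of Bellantoni and
Cook~\cite{BC}, forbid recursion on the result of a recursive call. This
excludes harmless programs like the following reversal of a list.
\begin{align*}
\mathtt{app}([\,],s)&:=s & \mathtt{rev}([\,])&:=[\,]\\
\mathtt{app}([a\mid\ell],s)&:=[a\mid\mathtt{app}(\ell,s)] &
\mathtt{rev}([a\mid\ell])&:=\mathtt{app}(\mathtt{rev}(\ell),[a])
\end{align*}
The nesting does no damage here because $\mathtt{app}$ creates only as many
list cells as it destroys. Hofmann~\cite{Hof} turned this property into an
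affine type system in which each cell holds a token of a type $\D$, and proved
by a semantic argument that all definable functions are computable in
polynomial time.

Aehlig and Schwichtenberg~\cite[Theorem~4.8]{AS} proved a sharper, syntactic
statement. They assign to a typed term $t$ a length $|t|$ and a polynomially
bounded function $N\mapsto\vartheta_N(t)$, and show that
$\vartheta_N(t)+|t|$ decreases in every reduction step, provided $t$ has at
most $N$ free variables. Their proof first establishes subject reduction. It
then derives substitution inequalities for both measures, excludes closed terms
of type $\D$ by an induction on length over all head forms, and finally
evaluates the measures before and after each kind of step.

We prove the same theorem from the definitions. The argument is simpler in the
following respects.
\begin{itemize}
\item The bound comes out of subject reduction itself. We put coins into the
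contexts and treat them like affine variables. The ordinary substitution lemma
then accounts for them with no arithmetic, and every reduction step leaves a
coin unused. So there is one substitution lemma instead of three, and one
analysis of the reduction rules instead of two.
\item That $\D$ has no closed terms is seen by reading it as \emph{false}. No
head forms, conversions or measures are involved.
\item The measure need not be known in advance. It enters only at the end, as
the least number of coins with which a term can be typed.
\end{itemize}
A further benefit concerns the reduction rules. In~\cite{AS} an iteration may
unfold only on a complete list, and this is described as crucial for the method.
Section~\ref{S:ext} removes the restriction and keeps the bound.

The work closest to ours is~\cite{AS}. The calculus and the measure are taken
from there, as is the idea that free variables bound the length of lists, so
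that $N$ copies of a step term suffice for an iteration. Paying for steps with
credits goes back to amortized analysis~\cite{Tar}, and credits as a
substructural resource are used, for example, by Atkey~\cite{Atk11}. Weights
that decrease under cut elimination or subject reduction are a standard tool in
soft linear logic~\cite{Laf,GR}; our rule for iteration resembles a box meeting
a multiplexor of rank $k$ in that system. The truth table is the usual
consistency proof for propositional logic. Our contribution is to combine these
devices into a short proof of the theorem, and to extend it.

Other proofs of Hofmann's result are known. Dal Lago and Hofmann~\cite{DH} and
Atkey~\cite{Atk24} build realizability models over resource monoids. Glover and
Hoffmann~\cite{GH} recently gave a streamlined and mechanized proof for a larger
language, adapting the polynomials of~\cite{AS} to a big-step cost semantics. It
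avoids substitution, and relies on a size function for values and a separate
non-size-increasing theorem. These proofs bound the cost of one method of
evaluation, whereas the theorem considered here covers every reduction sequence
from every typed term.

\section{Types and terms}

We recall the calculus of~\cite{AS}.

\begin{defn}[Types and terms]
Types and terms are given by
\begin{align*}
\sigma,\tau,\rho&::=\D\mid\B\mid\sigma\lto\tau\mid\sigma\otimes\tau\mid
  \sigma\times\tau\mid\Li(\sigma)\\
r,s,t,h&::=x^\sigma\mid c\mid\lambda x^\sigma.\,t\mid\pair rs\mid rs\mid r\{h\}
\end{align*}
The constants $c$ are $\true,\false:\B$ and $\nil_\sigma:\Li(\sigma)$, together with
\[
\cons_\sigma:\D\lto\sigma\lto\Li(\sigma)\lto\Li(\sigma),\qquad
\tens_{\sigma,\tau}:\sigma\lto\tau\lto\sigma\otimes\tau .
\]
\end{defn}

The term $r\{h\}$ iterates the \emph{step term} $h$ along $r$. Application and
iteration associate to the left. We omit type indices where possible, rename
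bound variables freely, and write $\FV(t)$ for the set of free variables of $t$.
A \emph{context} is a finite set of variables, and $\Gamma,\Delta$ denotes a
disjoint union.

\begin{defn}[Typing]\label{D:typing}
The relation $\Gamma\vdash t:\tau$ is generated by
\begin{gather*}
\frac{}{\Gamma,x^\tau\vdash x:\tau}\,(\mathrm{Var})\qquad
\frac{c\text{ of type }\tau}{\Gamma\vdash c:\tau}\,(\mathrm{Const})\\[1ex]
\frac{\Gamma,x^\sigma\vdash t:\tau}
     {\Gamma\vdash\lambda x^\sigma.\,t:\sigma\lto\tau}\,(\mathrm{Abs})\qquad
\frac{\Gamma\vdash r:\sigma\quad\Gamma\vdash s:\tau}
     {\Gamma\vdash\pair rs:\sigma\times\tau}\,(\mathrm{Pair})\\[1ex]
\frac{\Gamma\vdash r:\sigma\quad\Delta\vdash s:\rho}
     {\Gamma,\Delta\vdash rs:\tau}\,(\mathrm{App})\qquad
\frac{\Gamma\vdash r:\Li(\sigma)\quad
      \emptyset\vdash h:\D\lto\sigma\lto\tau\lto\tau}
     {\Gamma\vdash r\{h\}:\tau\lto\tau}\,(\mathrm{It})
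\end{gather*}
where an instance of (App) must match a row of this table:
\[
\begin{array}{llll}
\text{type of }r&\text{form of }s&\text{type of }s&\text{type of }rs\\ \hline
\rho\lto\tau&\text{any}&\rho&\tau\\
\tau_1\times\tau_2&\true&\B&\tau_1\\
\tau_1\times\tau_2&\false&\B&\tau_2\\
\B&\pair{u_1}{u_2}&\tau\times\tau&\tau\\
\sigma_1\otimes\sigma_2&\lambda x,y.\,u&\sigma_1\lto\sigma_2\lto\tau&\tau
\end{array}
\]
\end{defn}

The rows are five separate rules in~\cite{AS}. The derivable judgements are the
same, because pairs are typed only by (Pair), abstractions only by (Abs), and
contexts can be enlarged. Clearly $\Gamma\vdash t:\tau$ implies
$\FV(t)\subseteq\Gamma$.

\begin{lem}\label{L:token}
Every term of type $\D$ has a free variable.
\end{lem}

\begin{proof}
Give each type a truth value: $\D$ is false, $\B$ and all $\Li(\sigma)$ are
true, $\lto$ is implication, and $\otimes$ and $\times$ are conjunction. The
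types of the constants are true, and so is the type $\tau\lto\tau$ in (It). The
rules (Abs) and (Pair) are the introduction rules for implication and
conjunction. In each row of the table the two given types imply the resulting
one. By induction on derivations, a term whose free variables all have true
types therefore has a true type. In particular a closed term cannot have type
$\D$.
\end{proof}

\section{Reductions}

\begin{defn}[Lists]
A \emph{list with $n$ entries} is a term
$\cons\,d_1a_1(\dots(\cons\,d_na_n\,\nil)\dots)$, where the $d_i$ and $a_i$ are
terms. The letter $\ell$ ranges over lists.
\end{defn}

\begin{defn}[Reduction]\label{D:red}
The conversions are
\begin{align*}
(\lambda x.\,u)s&\mapsto u[s/x] &
\tens\,a\,b\,(\lambda x,y.\,u)&\mapsto u[a,b/x,y]\\
\pair{u_1}{u_2}\true&\mapsto u_1 & \true\pair{u_1}{u_2}&\mapsto u_1\\
\pair{u_1}{u_2}\false&\mapsto u_2 & \false\pair{u_1}{u_2}&\mapsto u_2\\
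\nil\{h\}s&\mapsto s &
\cons\,d\,a\,\ell\,\{h\}s&\mapsto h\,d\,a\,(\ell\{h\}s).
\end{align*}
Reduction $\to$ is the least relation containing $\mapsto$ such that $r\to r'$
implies $rs\to r's$, $sr\to sr'$ and $r\{h\}\to r'\{h\}$.
\end{defn}

Thus there are no steps inside abstractions, pairs or braces; otherwise the order
of steps is free. We need two facts about lists.

\begin{lem}\label{L:list}
Let $\ell$ be a list with $n$ entries.
\begin{enumerate}
\item[(a)] Substitution instances and reducts of $\ell$ are lists with $n$ entries.
\item[(b)] If $\Gamma\vdash\ell:\tau$, then $\Gamma$ has at least $n$ variables.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Substitution changes only the $d_i$ and $a_i$. So does reduction, because in
a redex beginning with $\nil$ or $\cons\,d\,a\,\ell'$ these are followed by
braces. (b) The derivation gives $d_1,\dots,d_n$ the type $\D$ in disjoint parts
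of $\Gamma$. By Lemma~\ref{L:token} none of these parts is empty.
\end{proof}

\section{Length of reduction chains}

We begin with the idea. An affine variable goes to one side of an application,
is shared by the components of a pair, and may be discarded. We let \emph{coins}
obey the same laws, and charge a coin for each variable occurrence, constant,
abstraction and pair. Every conversion destroys one of these and so frees a coin.
Unfolding an iteration also creates a copy of the step term, and for such copies
we pay in advance.

Fix a natural number $N$. A \emph{budget} is a finite multiset of variables,
black coins $\bk$ and white coins $\wh$, in which no variable is repeated. We
write $\Gamma,\Delta$ for the sum of two budgets without a common variable,
$\#\Gamma$ for the number of coins in $\Gamma$, and $\wh^k$ for $k$ white coins.
The colours serve only to match the two summands of the measure in~\cite{AS}.

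\begin{defn}[Typing with coins]\label{D:coins}
A natural number $k$ \emph{covers} a term $r$ if $k\ge N$, or if $r$ is a list
with at most $k$ entries. The relation $\Gamma\Vdash t:\tau$, for budgets
$\Gamma$, is generated by
\begin{gather*}
\frac{}{\Gamma,x^\tau,\bk\Vdash x:\tau}\qquad
\frac{c\text{ of type }\tau}{\Gamma,\bk\Vdash c:\tau}\qquad
\frac{\Gamma,x^\sigma\Vdash t:\tau}
     {\Gamma,\bk\Vdash\lambda x^\sigma.\,t:\sigma\lto\tau}\\[1ex]
\frac{\Gamma\Vdash r:\sigma\quad\Gamma\Vdash s:\tau}
     {\Gamma,\bk\Vdash\pair rs:\sigma\times\tau}\qquad
\frac{\Gamma\Vdash r:\sigma\quad\Delta\Vdash s:\rho}
     {\Gamma,\Delta\Vdash rs:\tau}\\[1ex]
\frac{\Gamma\Vdash r:\Li(\sigma)\quad
      \Theta\Vdash h:\D\lto\sigma\lto\tau\lto\tau}
     {\Gamma,\wh^{k\cdot\#\Theta}\Vdash r\{h\}:\tau\lto\tau}
\end{gather*}
The rules keep their names, and (App) is subject to the same table. In (It) we
require that $\Theta$ contains no variables and that $k$ covers $r$.
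\end{defn}

Erasing the coins gives a derivation in the sense of Definition~\ref{D:typing}.
Budgets can be enlarged (\emph{weakening}): pass the surplus to the first premise
of each rule, and to both premises of (Pair).

\begin{lem}[Substitution]\label{L:subst}
If $\Gamma,x^\sigma\Vdash t:\tau$ and $\Delta\Vdash s:\sigma$, where $\Gamma$ and
$\Delta$ have no common variable, then $\Gamma,\Delta\Vdash t[s/x]:\tau$.
\end{lem}

\begin{proof}
Induction on the first derivation. If $t=x$, weaken the second derivation. For
any other variable, or a constant, the claim is an axiom. For (Abs) and (Pair),
apply the induction hypothesis to each premise, with the bound variable chosen
fresh, and then the same rule.

For (App) and (It), the variable $x$ lies in the budget of exactly one premise,
which is not that of a step term. Apply the induction hypothesis there; the term
in the other premise is unchanged. The same rule applies again, since
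substitution preserves the forms listed in the table and, by
Lemma~\ref{L:list}(a), preserves covering.
\end{proof}

Call $\Gamma'$ \emph{cheaper} than $\Gamma$ if its variables are among those of
$\Gamma$ and $\#\Gamma'<\#\Gamma$.

\begin{prop}[Subject reduction]\label{P:sr}
Let $\Gamma\Vdash t:\tau$, where $\Gamma$ has at most $N$ variables. If
$t\to t'$, then $\Gamma'\Vdash t':\tau$ for some $\Gamma'$ cheaper than $\Gamma$.
\end{prop}

\begin{proof}
Induction on the definition of $t\to t'$. Suppose the step takes place in an
immediate subterm. Replace the corresponding premise of (App) or (It) by the
cheaper one given by the induction hypothesis, and apply the rule again. This is
allowed: covering is preserved by Lemma~\ref{L:list}(a), and arguments of the
special forms in the table have no reducts.

For a conversion, the shape of the redex determines the last rules of its
derivation. In each case we read off their premises.

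\textbf{Case} $(\lambda x.\,u)s$. We have $\Gamma=\bk,\Gamma_1,\Gamma_2$ with
$\Gamma_1,x^\sigma\Vdash u:\tau$ and $\Gamma_2\Vdash s:\sigma$.
Lemma~\ref{L:subst} gives $\Gamma_1,\Gamma_2\Vdash u[s/x]:\tau$.

\textbf{Case} $\tens\,a\,b\,(\lambda x,y.\,u)$. Here $\Gamma$ contains
$\bk,\Gamma_1,\Gamma_2,\Gamma_3$ with $\Gamma_1\Vdash a:\sigma_1$,
$\Gamma_2\Vdash b:\sigma_2$ and
$\Gamma_3,x^{\sigma_1},y^{\sigma_2}\Vdash u:\tau$, where $x,y$ are fresh. Two
uses of Lemma~\ref{L:subst} give
$\Gamma_1,\Gamma_2,\Gamma_3\Vdash u[a,b/x,y]:\tau$.

\textbf{Case} $\nil\{h\}s$, or one of the four redexes that select from a pair.
Then $\Gamma$ contains $\bk,\Gamma_1$, where the coin is that of $\nil$ or of the
pair, and $\Gamma_1\Vdash t':\tau$ is among the premises.

\textbf{Case} $\cons\,d\,a\,\ell\,\{h\}s$. Now $\Gamma$ contains
$\bk,\Gamma_1,\Gamma_2,\Gamma_3,\wh^{k\cdot\#\Theta},\Gamma_4$ with
\[
\Gamma_1\Vdash d:\D,\qquad\Gamma_2\Vdash a:\sigma,\qquad
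\Gamma_3\Vdash\ell:\Li(\sigma),\qquad\Gamma_4\Vdash s:\tau,
\]
where $\Theta$ is the budget of $h$ and $k$ covers $\cons\,d\,a\,\ell$. This list
has at most $N$ entries by Lemma~\ref{L:list}(b). Whichever clause of covering
holds, it therefore has at most $k$ entries. Hence $k\ge1$ and $k-1$ covers
$\ell$. By (It) and (App),
\[
\Theta,\Gamma_1,\Gamma_2,\Gamma_3,\wh^{(k-1)\cdot\#\Theta},\Gamma_4
\;\Vdash\;h\,d\,a\,(\ell\{h\}s):\tau .
\]
The new copy of $h$ is paid for by $\#\Theta$ of the white coins, and the coin of
$\cons$ is saved.
\end{proof}

So the number of coins bounds the number of steps. It remains to read off from
the rules how many coins a term needs. The least number covering $r$ is
\[
\kappa(r):=\begin{cases}\min(n,N)&\text{if $r$ is a list with $n$ entries,}\\
N&\text{otherwise.}\end{cases}
\]

\begin{defn}[The measures of~\cite{AS}]
The length $|t|$ and the number $\vartheta_N(t)$, written $\vartheta(t)(N)$
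in~\cite{AS}, are defined by
\[
\begin{array}{l|l|l}
t&|t|&\vartheta_N(t)\\ \hline
x,\ c&1&0\\
\lambda x.\,r&|r|+1&\vartheta_N(r)\\
\pair rs&\max(|r|,|s|)+1&\max(\vartheta_N(r),\vartheta_N(s))\\
rs&|r|+|s|&\vartheta_N(r)+\vartheta_N(s)\\
r\{h\}&|r|&\vartheta_N(r)+\kappa(r)\cdot(\vartheta_N(h)+|h|)
\end{array}
\]
Let $M(t)$ be the budget consisting of $\FV(t)$, $|t|$ black coins and
$\vartheta_N(t)$ white coins.
\end{defn}

\begin{lem}[Least budget]\label{L:least}
\begin{enumerate}
\item[(a)] If $\Gamma\vdash t:\tau$, then $M(t)\Vdash t:\tau$.
\item[(b)] If $\Gamma\Vdash t:\tau$, then $\Gamma$ contains $M(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
For typed terms the definition says
\begin{align*}
M(x)&=x,\bk & M(\lambda x.\,r)&=(M(r)\setminus x),\bk\\
M(c)&=\bk & M(\pair rs)&=(M(r)\cup M(s)),\bk\\
M(rs)&=M(r),M(s) & M(r\{h\})&=M(r),\wh^{\kappa(r)\cdot\#M(h)}
\end{align*}
where $\cup$ denotes the least multiset containing both arguments. These are the
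budgets in the conclusions of the six rules, when the budgets in the premises and
the number $k$ are as small as possible. Both claims follow by induction on the
given derivation. For (a), use weakening before (Abs) and (Pair), and take
$k=\kappa(r)$ in (It).
\end{proof}

\begin{thm}[Aehlig and Schwichtenberg]\label{T:main}
Let $\Gamma\vdash t:\tau$ and $N\ge|\FV(t)|$. If $t\to t'$, then
\[
\vartheta_N(t)+|t|>\vartheta_N(t')+|t'| .
\]
Every reduction sequence from $t$ has at most $\vartheta_{|\FV(t)|}(t)+|t|$ steps.
\end{thm}

\begin{proof}
By Lemma~\ref{L:least}(a) we have $M(t)\Vdash t:\tau$, and $M(t)$ has at most $N$
variables. Proposition~\ref{P:sr} gives $\Gamma'\Vdash t':\tau$ with $\Gamma'$
cheaper than $M(t)$. By Lemma~\ref{L:least}(b),
$\#M(t')\le\#\Gamma'<\#M(t)$, which is the first claim. For the second, take
$N=|\FV(t)|$ and apply Proposition~\ref{P:sr} along the sequence. No step adds a
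variable, and each step lowers the number of coins.
\end{proof}

Replacing $\kappa(r)$ by $N$ and maxima by sums shows that $\vartheta_N(t)$ is
bounded by a polynomial in $N$, of degree at most the nesting depth of braces in
$t$. Hofmann's result follows in the form given in~\cite{AS}, where, as here, the
cost is the number of reduction steps.

\begin{cor}
Let $t$ be closed of type $\Li(\B)\lto\dots\lto\Li(\B)\lto\Li(\B)$ with $j$
arguments. Let $\ell_1,\dots,\ell_j$ be lists of boolean constants with $n$
entries altogether, whose tokens are distinct variables. Every maximal reduction
sequence from $t\ell_1\dots\ell_j$ ends, after at most
$\vartheta_n(t)+|t|+3n+j$ steps, in a list of at most $n$ boolean constants.
\end{cor}

\begin{proof}
The inputs have $n$ free variables, total length $3n+j$ and $\vartheta_n=0$, so
Theorem~\ref{T:main} gives the bound. By Proposition~\ref{P:sr} the last term is
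normal of type $\Li(\B)$, with at most $n$ free variables, all of type $\D$.

A normal typed term with free variables of type $\D$ only is a variable, an
abstraction, a pair, a constant with at most its full number of arguments, or of
the form $\ell\{h\}$; and it is a list if it has a list type. This follows by
induction: applying one of these forms to an argument is ill typed or gives a
redex, unless the form is a constant still lacking an argument, and the only
forms of list type are $\nil$ and $\cons\,d\,a\,r$. The only forms of type $\B$
are $\true$ and $\false$. Lemma~\ref{L:list}(b) bounds the number of entries.
\end{proof}

\begin{exa}
The function $\mathtt{app}=\lambda l.\,l\{\cons\}$ has least budget
$\bk,\bk,\wh^N$. The black coins pay for the abstraction and for $l$, and the
white ones for $N$ copies of $\cons$. Once a list with $n\le N$ entries has been
substituted for $l$, only $n$ white coins are needed. Each unfolding turns one of
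them into the black coin of a new $\cons$ and frees the coin of the old one.
\end{exa}

\section{Extension of the system}\label{S:ext}

Let $\Rightarrow$ be defined like $\to$, but with the conversion
\[
\cons\,d\,a\,r\,\{h\}s\mapsto h\,d\,a\,(r\{h\}s)
\]
for an \emph{arbitrary} term $r$. An iteration can now start as soon as the first
cell is available. The measure of Theorem~\ref{T:main} no longer decreases: on
$\cons\,x\,\true\,y\,\{h\}z$ with variables $x,y,z$, this conversion adds
$\vartheta_N(h)+|h|-1\ge0$ to it. The number of coins can still be made to
decrease, if we count the free variables of the tail instead of its entries.

\begin{thm}
If $\Gamma\vdash t:\tau$, then every $\Rightarrow$-sequence from $t$ has at most
$\vartheta_{|\FV(t)|}(t)+|t|$ steps.
\end{thm}

\begin{proof}
Put $G=\FV(t)$ and $N=|G|$. Choose all bound variables outside $G$, and restrict
(Abs) accordingly. Add a third clause to Definition~\ref{D:coins}:
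\begin{center}
$k$ also covers $r$ if $\FV(r)\subseteq G$ and $|\FV(r)|\le k$.
\end{center}
We still have $M(t)\Vdash t:\tau$, since (It) has only gained instances. So it
suffices to prove Proposition~\ref{P:sr} for $\Rightarrow$ and for budgets whose
variables lie in $G$. Its proof needs attention only where covering is used.

First, Lemma~\ref{L:subst} is applied only to variables $x\notin G$. For these
the new clause survives substitution, because it implies $r[s/x]=r$.

Second, covering survives $\Rightarrow$. Lemma~\ref{L:list}(a) holds with the same
proof, and no step creates a free variable.

Third, in the last case we must show that if $k$ covers $u=\cons\,d\,a\,r$, then
$k\ge1$ and $k-1$ covers $r$. This is clear if $u$ is a list with at most $k$
entries. Otherwise, since $\FV(u)\subseteq G$, either remaining clause gives
$|\FV(u)|\le k$. By Lemma~\ref{L:token} the term $d$ has a free variable. It is
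not free in $r$, because the budgets of $d$ and $r$ have no common variable.
Hence $|\FV(r)|\le k-1$, and the new clause applies.
\end{proof}

\end{document}
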